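\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\chH}{\mathcal{HCH}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oo}{\otimes}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
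\DeclareMathOperator{\coker}{coker}

\title{Purity and formality of the higher cyclic Hochschild complex\\ of an arbitrary smooth algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a connected smooth (finitely generated quasi-free) algebra. We determine when the part of the higher cyclic Hochschild complex that governs $d$-pre-Calabi-Yau structures on $A$ is pure, and when it is $L_\infty$-formal. It is pure unless $A$ comes from a Dynkin quiver, an extended Dynkin quiver or an orbifold curve. It is formal with one family of exceptions: $d$ is even, and $A$ is of one of the last two kinds with an even ramification index. In the exceptional cases we find a nonzero Massey product. We also list all connected quivers for which the whole complex is formal. This extends a theorem of Iyudu and Kontsevich on free algebras and path algebras, and corrects its range of validity.
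\end{abstract}

\section{Introduction}

Pre-Calabi-Yau structures go back to Kontsevich and Vlassopoulos (see \cite{KTV}), Seidel \cite{Se}, and Tradler and Zeinalian \cite{TZ}. They are the Poisson structures of noncommutative geometry: they include the double Poisson brackets of Van den Bergh \cite{VdB}, and they induce shifted Poisson structures on moduli of representations \cite{Y}. A structure of dimension $d$ is a Maurer-Cartan element of the higher cyclic Hochschild complex
\[
\chH_d(A)=\prod_{N\geq1}C^{(N)}_{cycl}(A),
\]
a differential graded Lie algebra (DGLA) under the necklace bracket. The factor $N=1$ is the usual Hochschild complex. The factors with $N\geq2$ form an ideal $\chH_d^{\geq2}(A)$, which governs the pre-Calabi-Yau structures extending the given product of $A$. When this ideal is formal, such structures can be classified within its cohomology.

Iyudu and Kontsevich \cite{IK} found a small model of this complex for smooth algebras. It is graded by the number of occurrences of a letter $\xi$, and the complex is called \emph{pure} if its cohomology lies in $\xi$-degree zero. Their main theorem states purity and $L_\infty$-formality for free algebras with at least two generators and for path algebras of quivers with at least two vertices. We settle both questions for all connected smooth algebras. The ground field $\K$ is algebraically closed of characteristic zero.

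\begin{definition}
A connected smooth algebra is \emph{Dynkin} if it is Morita equivalent to the path algebra of a Dynkin quiver. It is \emph{tame} if it is a hereditary order over a smooth affine curve, or is Morita equivalent to the path algebra of an extended Dynkin quiver without oriented cycles. Otherwise it is \emph{wild}.
\end{definition}

A tame algebra has \emph{ramification indices} $r_p$, almost all equal to $1$. For an order, $r_p$ is the number of simple modules over the point $p$ of the curve. For a quiver they are the ranks of the tubes. These are $2,2,n-2$ for $\tilde D_n$ and $2,3,n-3$ for $\tilde E_n$. For a cycle $\tilde A_{a,b}$, with $a$ arrows in one direction and $b$ in the other, they are the nonzero numbers among $a,b$. Every connected smooth algebra without a polynomial identity is wild. Examples are the group algebras of nonabelian free groups and of $PSL_2(\Z)$, and the Leavitt algebras.

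\begin{theorem}\label{A}
Let $A$ be a connected smooth algebra and $d\in\Z$. If $d$ is even and $A$ is tame with an even ramification index, then $\chH_d^{\geq2}(A)$ has a nonzero triple Massey product and is not $L_\infty$-formal. In every other case it is $L_\infty$-formal.
\end{theorem}

\begin{theorem}\label{B}
Let $A$ be a connected smooth algebra and $d\in\Z$. Then $\chH_d^{\geq2}(A)$ is pure if and only if $A$ is wild. For wild $A$, the cohomology of the whole complex in positive $\xi$-degrees is spanned by the unit class $\xi$ in $C^{(1)}$, even before taking cyclic invariants.
\end{theorem}

\begin{theorem}\label{C}
For a connected smooth algebra $A$, the whole complex $\chH_d(A)$ is $L_\infty$-formal if and only if both $\chH_d^{\geq2}(A)$ and the Hochschild complex of $A$ are. For the path algebra of a finite connected quiver $Q$, formality of $\chH_d$ fails in exactly two cases:
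\begin{enumerate}
\item[(a)] $d$ is even and $Q$ has type $\tilde D_n$, $\tilde E_n$, or $\tilde A_{a,b}$ with $a$ or $b$ even and positive;
\item[(b)] every vertex of $Q$ carries a loop, and $Q$ has more than one arrow.
\end{enumerate}
\end{theorem}

For free algebras and $N\geq2$ we recover what is proved in \cite{IK}. The statement of the theorem there needs two corrections. First, the class $\xi$ survives for $N=1$ and can obstruct formality. For free algebras this obstruction was found by Bordemann, Elchinger, Gutt and Makhlouf \cite{BEGM}, and case (b) generalises their result. Second, purity fails for Dynkin and extended Dynkin quivers, and in case (a) formality fails too. The one-loop quiver, which is excluded in \cite{IK}, has a formal complex. For wild algebras other than path algebras, we do not give an intrinsic criterion for formality of the usual Hochschild complex.

The Gr\"obner bases of \cite{IK} are not available for a general smooth algebra. We use instead its preprojective algebra $\Pi$, defined by Crawley-Boevey \cite{CB}, and the Calabi-Yau property proved by Keller \cite{Ke}. For wild quivers, the centre and the Hochschild and cyclic homology of $\Pi$ are known from \cite{CBEG,EG}, and we use the result on the centre. For Dynkin quivers we pass to matrix factorizations, as Lekili and Ueda do in \cite{LU}.

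Section~\ref{small} maps the small complex to the DGLA $[\Pi\to\Der\Pi]$. In Section~\ref{purity} we show that a failure of purity forces $A$ to be Dynkin or tame. Section~\ref{formality} decides formality for each of the three types.

\section{Definitions}

An algebra $A\neq0$ is \emph{smooth} if it is finitely generated and the bimodule $\Omega^1=\ker(A\oo A\to A)$ is projective. Such an algebra is hereditary on both sides. It is \emph{connected} if its only central idempotents are $0$ and $1$. Modules are left modules unless stated otherwise, and $S^*$ is the linear dual of $S$.

A cochain in $C^{(N)}(A)$ is a linear map $A^{\oo r_1}\oo\dots\oo A^{\oo r_N}\to A^{\oo N}$. We call $N$ its \emph{weight} and $l=N-\sum r_i$ its \emph{$\xi$-degree}. For the differential, the $\Z_N$-action and the bracket on invariant cochains, see \cite{IK,KTV}. The bracket is additive in $N-1$ and in $l$, and the differential lowers $l$ by one. The degree in the DGLA $\chH_d$ is
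\begin{equation}\label{degree}
(3-d)(N-1)-l.
\end{equation}
For even $d$, in particular for the value $d=2$ used in \cite{IK}, invariant double brackets are antisymmetric. We write $H_l$ for the cohomology in $\xi$-degree $l$.

A DGLA is \emph{formal} (or $L_\infty$-formal) if it is $L_\infty$-quasi-isomorphic to its cohomology $H$. Equivalently, the two are joined by a chain of quasi-isomorphisms of DGLAs. Let $a,b,c$ be cocycles whose pairwise brackets are exact. Bracket each of them with a primitive of the bracket of the other two, and add with the signs of the Jacobi identity. The result is a cocycle, whose class modulo $[a,H]+[b,H]+[c,H]$ is the \emph{Massey product} $\langle a,b,c\rangle$. It is natural, so it vanishes in a formal DGLA.

For a right module $M'$ and a left module $M$ over some algebra, put
\[
\Cas(M'\oo M)=\{c\in M'\oo M:\ c\,(a\oo1)=(1\oo a)\,c\ \text{ for all }a\}.
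\]
If such a \emph{Casimir element} is written as $\sum m_i'\oo m_i$ with the fewest terms, then the $m_i'$ and the $m_i$ span finite-dimensional submodules dual to each other. For finite-dimensional $S$ we have $\Cas(S^*\oo M)=\Hom(S,M)$.

From now on $A$ is connected and smooth.

\section{The small subcomplex and its Lie bracket}\label{small}

Let $\DD=\Hom_{A^e}(\Omega^1,A^e)$ be the bimodule of double derivations, and let $\Delta\in\DD$ be $a\mapsto a\oo1-1\oo a$. Dualising the resolution $\Omega^1\to A\oo A$ gives a complex of finitely generated projective bimodules
\[
\Theta=[A\xi A\to\DD]\simeq\RHom_{A^e}(A,A^e)[1],\qquad \xi\mapsto\Delta,
\]
in homological degrees $1$ and $0$. Write $\Theta^k$ for its tensor powers over $A$, and put
\[
\theta=H_0(\Theta),\qquad T=T_A\DD,\qquad \Pi=T_A\theta=T/(\Delta).
\]
The algebra $\Pi$ is finitely generated and graded by weight, with $\Pi_0=A$ and $\Pi_1=\theta$. We give weight $k$ the parity $(d-1)k$. Derivations of $T$ and $\Pi$, the operators $\ad$, and $[T,T]$ are understood in the super sense. Let $Z$ be the ordinary centre of $\Pi$ and $\cZ$ its supercentre.

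Put $\tilde\zeta^{(N)}=\Theta^N\oo_{A^e}A$, and let $\sigma$ be the rotation moving the first factor to the end. Let $\zeta^{(N)}$ be the eigenspace of $\sigma$ with eigenvalue $(-1)^{(d-1)(N-1)}$. The norm map identifies $\zeta^{(N)}$ with the cyclic words of weight $N$ in $T\langle\xi\rangle$.

We use the following facts, from \cite{IK} for free algebras and from \cite[\S2]{Y} in general. The complex $\tilde\zeta^{(N)}$ is a quasi-isomorphic subcomplex of $C^{(N)}(A)$, and $\zeta=\prod_N\zeta^{(N)}$ is a quasi-isomorphic DG Lie subalgebra of $\chH_d(A)$. Its bracket is the Schouten bracket of \cite{VdB}, with the letter $\xi$ taking no part in the gluing.

In particular, an element $f$ of $\zeta_0^{(N)}=(T/[T,T])_N$ defines a derivation $X_f$ of $T$ of weight $N-1$. The bracket $[f,g]$ is the class of $X_f(g)$, and $X_{[f,g]}=[X_f,X_g]$. Also $[f,\xi a]=\pm\xi X_f(a)$ for $a\in T$. The restriction $X_f|_A$ is, up to sign, the norm of $f$ in $\tilde\zeta^{(N)}_0=\Der(A,T_{N-1})$.

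The double bracket of $\Delta$ with any $u\in T$ is $u\oo1-1\oo u$ \cite[\S3.3]{VdB}. Hence $X_f(\Delta)=0$, and $X_{\Delta a}\equiv\pm\ad a$ modulo $(\Delta)$. We obtain a morphism of DGLAs
\[
\Phi:\zeta\longrightarrow\prod_{k\geq0}\big[\Pi_k\xrightarrow{\ \ad\ }(\Der\Pi)_k\big],\qquad
f\mapsto X_f,\quad \xi a\mapsto\pm a,
\]
which is zero in $\xi$-degrees $\geq2$. The sign depends only on the parity of $a$.

\begin{lemma}\label{rot}
We have $H_l(\tilde\zeta^{(N)})=\Hom_{D(A^e)}(A,\Theta^{N-1}[1-l])$. A morphism $z$ in this space satisfies $\sigma z=\epsilon z$ if and only if $z\oo1=\epsilon\,(1\oo z)$ as morphisms $\Theta\to\Theta^N[1-l]$.
\end{lemma}

\begin{proof}
The cycle $\xi\in\Theta\oo_{A^e}A$ is the coevaluation of the duality between $A$ and $\Theta[-1]$. Applying morphisms to it gives, for any complex of bimodules $Y$, isomorphisms
\[
\Hom_{D(A^e)}(A,Y)\cong H_1(\Theta\oo_{A^e}Y),\qquad
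\Hom_{D(A^e)}(\Theta,Y)\cong H_1(Y\oo^L_{A^e}A).
\]
The first one assigns to $z$ the class $(1\oo z)(\xi)$, whose rotation is $(z\oo1)(\xi)$. Now apply the second one.
\end{proof}

\begin{proposition}\label{coh}
Suppose that no $\Theta^k$ has homology in positive degrees. Then:
\begin{enumerate}
\item[(1)] $H_l(\tilde\zeta^{(N)})=0$ for $l\geq2$. The space $H_1(\tilde\zeta^{(N)})$ is spanned by the $z\in\Pi_{N-1}$ that satisfy, for some $N$-th root of unity $\epsilon$,
\begin{equation}\label{normal}
za=\epsilon^k az\qquad\text{for all $k$ and all }a\in\Pi_k.
\end{equation}
\item[(2)] $\Phi$ identifies $H_1(\zeta^{(N)})$ with $\cZ_{N-1}$.
\item[(3)] An element $f\in\zeta_0^{(N)}$ is exact if and only if $X_f$ is an inner derivation of $\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Theta^{N-1}\simeq\Pi_{N-1}$, the complex $\tilde\zeta^{(N)}$ maps quasi-isomorphically onto $[\Pi_{N-1}\to\Der(A,\Pi_{N-1})]$. Up to sign, this map sends the norm of $\xi a$ to $a$ and the norm of $f$ to $X_f|_A$. The algebra $\Pi$ is generated by $A$ and $\theta$, so by Lemma~\ref{rot} the $\epsilon$-eigenvectors in $H_1$ are the solutions of \eqref{normal}. All three claims follow, because $\zeta^{(N)}$ is a direct summand of $\tilde\zeta^{(N)}$.
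\end{proof}

\section{Homological purity}\label{purity}

Keller \cite[Theorem 4.8]{Ke} proved that the DG algebra $\mathbf\Pi=T_A\Theta$ is a perfect bimodule over itself, with bimodule dual $\mathbf\Pi[-2]$. Its homology lies in nonnegative degrees and $H_0(\mathbf\Pi)=\Pi$. So $\mathbf P=\Pi\oo^L_{\mathbf\Pi}\Pi$ is represented by a complex $P_2\to P_1\to P_0$ of finitely generated projective $\Pi$-bimodules with
\[
H_0(\mathbf P)=\Pi,\qquad H_1(\mathbf P)=0,\qquad \mathbf P^\vee\simeq\mathbf P[-2].
\]
For a finite-dimensional $\Pi$-module $S$ and any $\Pi$-module $Y$, self-duality gives $\Ext^1(S,Y)\cong\Tor_1(S^*,Y)$. Therefore
\begin{equation}\label{sym}
\Ext^1_\Pi(Y,S)\cong\Ext^1_\Pi(S,Y)^*,\qquad \Ext^1_\Pi(S,\Pi)=0.
\end{equation}

\subsection{Higher homology occurs only for Dynkin algebras}

\begin{proposition}\label{dyn}
If some $\Theta^k$ has homology in a positive degree, then $A$ is Dynkin.
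\end{proposition}

For a finitely presented $A$-module $S$ put $\Tr S=\Ext^1_A(S,A)$. Since $A$ is hereditary, $\Tr$ is a duality between finitely presented left and right modules without projective summands. The definition of $\Theta$ gives $H_1(M'\oo_A\Theta\oo_AM)=\Cas(M'\oo M)$. For finite-dimensional $S$ it gives $S^*\oo_A\theta=\Tr S$ and $\theta\oo_AS=\Tr(S^*)$. We abbreviate $\theta\oo_AY$ to $\theta Y$.

\begin{lemma}\label{descent}
Let $Y$ be an $A$-module with $H_1(\Theta\oo_AY)=0$. Every indecomposable finite-dimensional summand $S$ of $\theta Y$ has the form $\theta Y_1$, for an indecomposable finite-dimensional summand $Y_1$ of $Y$.
\end{lemma}

\begin{proof}
By adjunction, the projection $\theta Y\to S$ factors through $\theta(\pi)$ for a map $\pi:Y\to\Hom_A(\theta,S)=(\Tr S)^*$. In particular $\Tr S\neq0$. So $S$ is not projective, and $\RHom_A(S,A)=\Tr S[-1]$. It follows that $\Hom(S,\theta Y)=\Cas(\Tr S\oo Y)$, and likewise for all submodules of $Y$. Hence the inclusion of $S$ factors through $\theta Y_0$ for a finite-dimensional submodule $Y_0\subset Y$.

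As $\End S$ is local, $Y_0$ has an indecomposable summand $Y_1$ for which $\theta Y_1\to\theta Y\to S$ is a split surjection. The module $\theta Y_1=\Tr(Y_1^*)$ is indecomposable, so this map is an isomorphism and $Y_1\cong(\Tr S)^*$. Thus $\pi|_{Y_1}$ is an endomorphism of $Y_1$ with $\theta(\pi|_{Y_1})$ injective. It is not nilpotent, so it is invertible, and $Y_1$ is a summand of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dyn}]
We first find a finite-dimensional projective $\Pi$-module. Take the least $k$ for which $\Theta^k$ has higher homology. Then $\Cas(A\oo\Pi_{k-1})\neq0$, so $\Pi_{k-1}$ contains the dual of a nonzero finite-dimensional right ideal of $A$. Right ideals are projective. Hence $\Pi_{k-1}$ has an indecomposable finite-dimensional injective summand $I$ with $I^*$ projective, and $\theta I=\Tr(I^*)=0$. Apply Lemma~\ref{descent} $k-1$ times. We get a summand $P$ of $A$ with $\theta^{k-1}P=I$ and all $\theta^jP$ finite-dimensional. So $\Pi\oo_AP$ is a nonzero finite-dimensional projective $\Pi$-module.

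Let $S$ be a simple $\Pi$-module with a finite-dimensional projective cover $P_S$. The complex $\mathbf P\oo_\Pi S$ has $H_0=S$ and $H_1=0$. Its dual is a shift of $S^*\oo_\Pi\mathbf P$, and the projective cover of $S^*$ is $\Hom(P_S,\Pi)$. Removing contractible summands at both ends, we bring the complex to the form
\[
P_S\longrightarrow P'\longrightarrow P_S.
\]
Exactness in the middle gives $\dim P'<2\dim P_S$.

Join two finite-dimensional simple modules when $\Ext^1$ between them is nonzero; this relation is symmetric by \eqref{sym}. Each neighbour $S'$ of $S$ is a quotient of $P'$, so it also has a finite-dimensional projective cover, and
\[
\sum_{S'\sim S}\dim P_{S'}<2\dim P_S.
\]
If the component $\Sigma$ of $S$ were infinite, it would contain an infinite path. The dimensions along that path would be a strictly concave sequence of positive integers, which is impossible. So $\Sigma$ is finite. (This is the subadditive function argument familiar from Auslander-Reiten theory.)

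For $S\in\Sigma$, the indecomposable module $P_S$ has all its composition factors in $\Sigma$, and it is injective by \eqref{sym}. By counting, the $P_S$ are the injective hulls of all the modules in $\Sigma$. Write $\Pi=\Pi'\oplus\Pi''$, where $\Pi'$ is a sum of modules $P_S$ and $\Pi''$ has no quotient in $\Sigma$. Then $\Hom(\Pi'',\Pi')=0$. Suppose $\Pi''$ contained a module from $\Sigma$. By \eqref{sym} it would contain its injective hull, which would split off and give a quotient in $\Sigma$. So $\Hom(\Pi',\Pi'')=0$ as well, and $\Pi'$ is a ring direct factor of $\Pi$.

Central idempotents of $\Pi$ have weight zero, so $\Pi=\Pi'$. Thus $A$ is a finite-dimensional hereditary algebra with a finite-dimensional preprojective algebra, which means that it is Dynkin.
\end{proof}

\subsection{Normal elements are regular}

In this subsection and the next, $A$ is not Dynkin. Then $\mathbf\Pi\simeq\Pi$ and $\mathbf P$ is a resolution of $\Pi$. So $\Pi$ has global dimension at most two, and self-duality gives
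\begin{equation}\label{tor}
\Tor_2^\Pi(M',M)=\Cas(M'\oo M),\qquad \Ext^2_\Pi(S,\Pi)=S^*\quad(\dim S<\infty).
\end{equation}
In particular $\Pi$ has no nonzero finite-dimensional one-sided ideals. All arguments below are left-right symmetric. Fix algebra generators $v_1,\dots,v_q$ of $\Pi$.

\begin{lemma}\label{fp}
Every finitely generated submodule of a free $\Pi$-module is finitely presented.
\end{lemma}

\begin{proof}
Take the bimodule resolution of $\Pi$ that starts with $(\Pi^e)^q\to\Pi^e$. Its dual is again a resolution. Tensoring the dual with a module $M$ gives a projective resolution of $M$ whose last map is
\[
E:\Pi\oo M\to(\Pi\oo M)^q,\qquad a\oo m\mapsto(av_i\oo m-a\oo v_im)_i.
\]
Take for $M$ the quotient by the given submodule. By Schanuel's lemma, that submodule is a summand of the sum of $\coker E$ and a free module. So it suffices to show that $\coker E$ is a directed union of finitely presented submodules.

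Let $W\subset M$ be a finite-dimensional subspace. Call a finite-dimensional subspace $U\subset M$ \emph{closed} if $v_iU\subset U+W$ for all $i$. Sums of closed subspaces are closed. Choose a closed $U_0$ containing $U\cap W$ for every closed $U$, and put $W'=W+U_0$.

Suppose that $c=\sum a_j\oo m_j$, with the $a_j$ independent, satisfies $E(c)\in(\Pi\oo W')^q$. Then the span $U$ of $U_0$ and the $m_j$ is closed, and $U\cap W'=U_0$. The $v_i$ therefore induce operators on $U/U_0=(U+W')/W'$. The image $\bar c\in\Pi\oo U/U_0$ satisfies $\bar c\,(v_i\oo1)=(1\oo v_i)\,\bar c$, so its support in $\Pi$ is a finite-dimensional right ideal. Hence $\bar c=0$. The image of $(\Pi\oo W')^q$ in $\coker E$ is thus $(\Pi\oo W')^q/E(\Pi\oo U_0)$, which is finitely presented.
\end{proof}

\begin{lemma}\label{regular}
A nonzero homogeneous $z\in\Pi$ satisfying \eqref{normal} is not a zero divisor.
\end{lemma}

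\begin{proof}
The left and right annihilators of $z$ are the same ideal $J$. Put $B=\Pi/J$ and $R=\Pi/\Pi z$. As a one-sided module on either side, $B$ is isomorphic to $\Pi z=z\Pi$. So $B$ has no finite-dimensional submodules, and $J$ is projective and, by Lemma~\ref{fp}, finitely generated. By \eqref{tor},
\[
\Tor_1^\Pi(B,B)=\Tor_2^\Pi(B,R)=0.
\]
Hence $B\oo^L_\Pi B\simeq B$, and $\Tor^B=\Tor^\Pi$ on $B$-modules.

Suppose $S\subset R$ is a nonzero finite-dimensional submodule. Then
\[
P=\Tor_1^\Pi(S^*,B)=\Tor_2^\Pi(S^*,R)=\Hom(S,R)
\]
is a nonzero right $B$-module. It is finite-dimensional because $J$ is finitely generated. The complex $S^*\oo^L_\Pi B$ has homology only in degrees $0$ and $1$, so
\[
\Tor_3^\Pi(S^*,P^*)=H_3\big((S^*\oo_\Pi^LB)\oo^L_BP^*\big)=\Tor_2^B(P,P^*)=\End P\neq0.
\]
This contradicts the bound on the global dimension.

So $R$ has no finite-dimensional submodules, and by \eqref{tor} it has flat dimension at most one. Then $\Pi z$ is flat and finitely presented, hence projective. Thus $J$ is a direct summand of $\Pi$ on both sides, and it is generated by a central idempotent. Since $A$ is connected and $z\neq0$, we get $J=0$.
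\end{proof}

\subsection{Central elements occur only for tame algebras}

\begin{proposition}\label{centre}
If $\Pi$ has a nonzero element $z$ of positive weight satisfying \eqref{normal}, with $\epsilon$ a root of unity, then $A$ is tame.
\end{proposition}

For a division $\K$-algebra $D$ write $M_D=M\oo D$.

\begin{lemma}\label{ext}
Let $M'$ be a right $\Pi_D$-module with a resolution of length two by finitely generated projectives. Then $M=\Ext^2_{\Pi_D}(M',\Pi_D)$ is finite-dimensional over $D$. Moreover, every finitely presented $\Pi$-module has a largest finite-dimensional submodule.
\end{lemma}

\begin{proof}
For a $\Pi_D$-module $Y$, use the given resolution and then the resolution $\mathbf P\oo_\Pi Y$ to get
\[
\Hom(M,Y)=\Tor_2^{\Pi_D}(M',Y)=\Cas(M'\oo_DY),
\]
naturally in $Y$. Each element on the right is supported on a submodule of $Y$ of finite $D$-dimension. So the identity of $M$ factors through such a submodule.

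Now let $D=\K$ and let $M'$ be finitely presented. By Lemma~\ref{fp} the first claim applies. For each finite-dimensional $S\subset M'$, the space $\Ext^2(M',\Pi)$ maps onto $\Ext^2(S,\Pi)=S^*$. This bounds $\dim S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{centre}]
By Lemma~\ref{regular} we may replace $z$ by a power, and so assume that it is central and regular. We claim that $A$ is either finite-dimensional, or prime with a polynomial identity (PI). The hypotheses persist under extension of $\K$ and the claim descends, so in proving it we assume that $\K$ is uncountable.

\emph{Step 1: a rank function.} Order the free group $\Gamma$ on $X_1,\dots,X_q$ bi-invariantly with all $X_i>1$. Let $D=\K((\Gamma))$ be the Malcev-Neumann division ring \cite{Ne}, and put
\[
b=1-\sum v_i\oo X_i\in\Pi_D.
\]
In $\Pi((\Gamma))$ this element has the inverse $\sum_\alpha v_\alpha X_\alpha$, summed over all words $\alpha$. For a right $\Pi$-module $M$ we have $M_D\subset M((\Gamma))$, so multiplication by $b$ is injective on $M_D$. Therefore
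\[
\rk M=\dim_D\,(M_D/M_Db)
\]
is additive on short exact sequences and compatible with directed unions.

If $\rk M=0$, then $M$ is a union of finite-dimensional submodules. Indeed, for $m\in M$ the series $mb^{-1}=\sum mv_\alpha X_\alpha$ lies in $M\oo D$, so its coefficients span a finite-dimensional space.

\emph{Step 2: $A$ is noetherian of finite rank.} Put $R=\Pi/\Pi z$. The commuting elements $z,b$ form a regular sequence in $\Pi_D$. So $M'=R_D/bR_D$ has a Koszul resolution, and $\Ext^2(M',\Pi_D)=R_D/R_Db$. By Lemma~\ref{ext}, $\rk R<\infty$.

A right ideal $I\subset R$ therefore contains a finitely generated right ideal $I_0$ of the same rank. Then $I/I_0$ is a union of finite-dimensional submodules of the finitely presented $\Pi$-module $R/I_0$. By Lemma~\ref{ext} it is finite-dimensional, so $I$ is finitely generated. Thus $R$ is right noetherian, and by symmetry left noetherian. Its quotient $A$ is noetherian with $\rk A<\infty$.

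\emph{Step 3: proof of the claim.} A connected noetherian hereditary ring is artinian or prime \cite{Ch}. If $A$ is artinian, it is finite-dimensional, because $\K$ is the only division $\K$-algebra of countable dimension.

Let $A$ be prime and not artinian. For regular $a\in A$ we have $aA\cong A$, so $\rk(A/aA)=0$ and $A/aA$ is finite-dimensional. By Goldie's theorem, every nonzero ideal thus has finite codimension. Also, $A$ has a regular noninvertible element $a$, which is necessarily transcendental.

We now use Amitsur's counting argument. Eigenvectors of left, or right, multiplication by $a$ with distinct eigenvalues are linearly independent, and so are the existing inverses $(a-\lambda)^{-1}$. Hence $a-\lambda$ is regular and noninvertible for all but countably many $\lambda\in\K$. Infinitely many of the modules $A/(a-\lambda)A$ then have the same finite positive dimension. The quotient of $A$ acting faithfully on their product is PI. It is infinite-dimensional, since $a$ has infinitely many eigenvalues there. So this quotient is $A$, and the claim is proved.

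\emph{Step 4.} A prime hereditary PI ring is a finite module over its centre, which is a Dedekind domain \cite{RS}. By the Artin-Tate lemma, the centre is a finitely generated algebra. So if $A$ is infinite-dimensional, it is a hereditary order over a smooth affine curve.

If $A$ is finite-dimensional, it is Morita equivalent to the path algebra of a connected acyclic quiver. The preprojective algebra of a connected quiver that is neither Dynkin nor extended Dynkin has centre $\K$ \cite[Proposition 8.2.2]{CBEG}. So $A$ is tame in this case too.
\end{proof}

\begin{proposition}\label{zero}
If the centre of $A$ is larger than $\K$, then $A$ is tame.
\end{proposition}

\begin{proof}
The annihilator of a central element of a hereditary ring is generated by a central idempotent. So nonzero central elements of $A$ are regular, and a central $z\notin\K$ is transcendental. Put $L=\K(z)$, $B=A\oo_{\K[z]}L$ and $w=z\oo1-1\oo z$. Let $\mathfrak a$ be the sum of the left ideals of $B$ of finite $L$-dimension. It is a two-sided ideal; put $\bar B=B/\mathfrak a$.

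Applying $\partial\in\DD$ to $az=za$ gives $a\,\partial(z)-\partial(z)\,a=w\,\partial(a)$. So the image of $\partial(z)$ in $B\oo_LB$ lies in $\mathfrak a\oo_LB$. In other words, $\partial(z)$ is divisible by $w$ in $\bar B\oo_\K B$. Dual bases $\omega_j$ of $\Omega^1$ and $\partial_j$ of $\DD$ give, in Sweedler notation,
\[
w=\sum\partial_j(z)'\,\omega_j\,\partial_j(z)''.
\]
Cancelling the regular element $w$, we get $1\oo1=\sum y_j'\,\omega_j\,y_j''$ in $\bar B\oo_\K B$. Multiplying the tensor factors gives $1=0$ in $\bar B$. Hence $\dim_LB<\infty$.

Since $B$ is hereditary, $B^e/(w)=B\oo_LB^{op}$ has finite global dimension. By the first change of rings theorem, the projective dimension of $B$ over $B^e/(w)$ is one less than over $B^e$, so it is zero. Thus $B$ is separable over $L$. Its centre is a domain, so $B$ is simple. Therefore $A$ is prime, PI and infinite-dimensional, and Step 4 above applies.
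\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for wild $A$]
By Proposition~\ref{dyn}, we may apply Proposition~\ref{coh}. Proposition~\ref{centre} gives $H_1(\tilde\zeta^{(N)})=0$ for $N\geq2$, and Proposition~\ref{zero} gives $H_1(\tilde\zeta^{(1)})=\K\xi$.
\end{proof}

The failure of purity for the other two types is shown in the next section.

\section{Formality}\label{formality}

\subsection{Wild algebras}

\begin{lemma}\label{retr}
Suppose $A$ is not Dynkin, and let $\mathfrak g\subset\zeta$ be a subalgebra that is a product of some of the $\zeta^{(N)}$. Suppose that for these $N$ there are linear projections $\rho:\Pi_{N-1}\to\cZ_{N-1}$ commuting with $X_f$ for all $f\in\mathfrak g_0$. Then $\mathfrak g$ is formal.
\end{lemma}

\begin{proof}
Identify $H_1(\mathfrak g)$ with a part of $\cZ$ by Proposition~\ref{coh}. Define $\mathfrak g\to H(\mathfrak g)$ as the projection in $\xi$-degree $0$, as $\rho\Phi$ in $\xi$-degree $1$, and as zero in higher degrees. This map kills boundaries and induces the identity on cohomology. It preserves brackets because $\rho$ commutes with the $X_f$.
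\end{proof}

For wild $A$ and $N\geq2$ we have $\cZ_{N-1}=0$. So $\rho=0$ proves Theorem~\ref{A} in this case.

\subsection{Dynkin algebras}

\begin{proposition}\label{dynformal}
If $A$ is Dynkin, the cohomology of $\zeta$ lies in odd degrees \eqref{degree}. Hence $\chH_d(A)$, $\chH_d^{\geq2}(A)$ and the Hochschild complex are formal. The complex $\chH_d^{\geq2}(A)$ is not pure.
\end{proposition}

\begin{proof}
By Lemma~\ref{rot}, the cohomology and the action of $\sigma$ are Morita invariant. For a path algebra they are defined over $\mathbb Q$, so we may compute over $\mathbb C$.

Let $W(x_1,x_2,x_3)$ be the simple singularity of the same type as $A$. It is weighted homogeneous of degree $h$, the Coxeter number, and the weights of the variables add up to $h+1$. By \cite{KST}, $D^b(A)$ is the category of graded matrix factorizations of $W$, with Serre functor $(-1)[1]$. So $\Theta$, the inverse Serre functor shifted by one, is the grading shift $(1)$.

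We use the computation in \cite[Theorem 1.2 and \S5]{BFK}; see also \cite{LU}. The kernel of the identity functor is induced from the diagonal $\mathbb G_m$ to the group $\{(s,s'):s^h=s'^h\}$. Its restriction to the diagonal subgroup is a sum over $g\in\mu_h$ of kernels supported on the graph of $g:\mathbb C^3\to\mathbb C^3$. This decomposes
\[
\Hom_{D(A^e)}(A,\Theta^m[t])=\bigoplus_{g\in\mu_h}V_g^{m,t}.
\]
Here $V_g^{m,t}=0$ unless $t\equiv\operatorname{codim}\operatorname{Fix}(g)\pmod2$, and $V_1^{m,2u}$ is the part of degree $m+uh$ of the Jacobian algebra of $W$.

By Lemma~\ref{rot}, $\sigma$ acts on this space as conjugation by $(1)$. Conjugation twists kernels by the character $s/s'$, which is trivial on the diagonal. The resulting identification of the induced kernel with its twist is the scalar $g^{\pm1}$ on the graph of $g$. So $\sigma$ acts on $V_g^{m,t}$ by $g^{\pm1}$.

Consequently $H_l(\zeta^{(N)})=V_g^{N-1,1-l}$ with $g=(-1)^{(d-1)(N-1)}$, and this is zero if $g\notin\mu_h$. The involution $g$ has determinant $g^{h+1}=g$ on $\mathbb C^3$. So its fixed space has codimension congruent to $(d-1)(N-1)$. A nonzero class thus has $1-l\equiv(d-1)(N-1)$, which says that \eqref{degree} is odd.

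An $n$-ary transferred bracket has degree $2-n$, so it sends $n$ odd classes to an even one. All transferred brackets therefore vanish, which gives formality. Finally, for even $u>0$ the unit of the Jacobian algebra gives a nonzero class with $N=uh+1$ and $l=2u+1$.
\end{proof}

\subsection{Tame algebras}

Let $A$ be tame. There are a smooth curve $C$ with function field $F$, and a sheaf $\mathcal A$ of hereditary orders in $M_n(F)$ with ramification indices $r_p$, such that
\[
\Pi=\bigoplus_{k\geq0}H^0(C,\omega^{-k}),\qquad \omega=\mathcal Hom_{\mathcal O_C}(\mathcal A,\Omega_C),
\]
and the bimodule $\omega^{-1}$ is ample. If $A$ is an order, this holds because $\Theta[-1]$ is inverse to the dualizing complex $\omega[1]$ \cite{VdB2}. If $A$ is finite-dimensional, it is the endomorphism algebra of a tilting bundle on the weighted projective line with weights $r_p$ \cite{GL}. Then $C=\mathbb P^1$ and $\mathcal A$ is the sheaf of endomorphisms of that bundle. Both $\Theta$ and $\omega^{-1}$ give the inverse Serre functor shifted by one, and $\deg\omega^{-1}=2-\sum(1-1/r_p)>0$.

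Thus $\Pi$ lies in $\hat\Pi=M_n(F)[\partial^{\pm1}]$, where $\partial$ is a nonzero rational vector field, regarded as a central variable of weight one.

Fix $p\in C$ with local parameter $t$, put $r=r_p$, and let $\rr$ be the radical of $\mathcal A_p$. By the structure of hereditary orders \cite{Re}, in a suitable basis there are integers $\lambda_i$ with
\[
\rr^k=\{(a_{ij}):\ r\operatorname{ord}_p(a_{ij})+\lambda_i-\lambda_j\geq k\},\qquad \omega_p=\rr^{1-r}dt.
\]
Put $s=t\,\frac d{dt}$ and $w=t^{-1}s^r$. Then $\omega_p^{-k}=\rr^{-k}s^k$, and
\[
\Pi_{(p)}:=\bigoplus_{k\in\Z}\rr^{-k}s^k=M_n(Z_{(p)}),\qquad Z_{(p)}=\mathcal O_p[s,w^{\pm1}],
\]
with homogeneous matrix units $E_{ij}=e_{ij}s^{\lambda_j-\lambda_i}$. Every nonzero homogeneous element of $Z_{(p)}$ is a unit times a power of $s$, and $Z_{(p)}/(s)=\K[w^{\pm1}]$.

In nonnegative weights, $\Pi=\bigcap_p\Pi_{(p)}$. By ampleness, $\Pi_{(p)}$ and $\hat\Pi$ are localizations of $\Pi$ at central elements of even weight, so derivations of $\Pi$ extend to them. Ampleness also shows that $\Pi_k$ maps onto the weight $k$ part of $\Pi_{(p)}/(s)$ for large $k$, and that $\dim Z_k\to\infty$.

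The operator $\rho=\frac1n\tr$ projects $\Pi$ onto $Z$ and commutes with all even derivations. The identity $u-\rho(u)=\frac1n\sum_{i,j}(uE_{ij}-E_{ij}u)E_{ji}$, applied at every $p$, shows that for $u\in\hat\Pi$ of nonnegative weight
\begin{equation}\label{inner}
ua-au\in\Pi\ \text{ for all }a\in\Pi\quad\Longrightarrow\quad u-\rho(u)\in\Pi.
\end{equation}

For odd $d$ we have $\cZ=Z$. For even $d$, $\cZ$ is the even part of $Z$, since no nonzero element anticommutes with $\partial$. In both cases $H_1(\zeta^{(N)})=Z_{N-1}\neq0$ for large odd $N$. This completes the proof of Theorem~\ref{B}.

\begin{proposition}\label{tameformal}
The Hochschild complex of a tame algebra is formal. The complexes $\chH_d$ and $\chH_d^{\geq2}$ are formal if $d$ is odd, or if all $r_p$ are odd.
\end{proposition}

\begin{proof}
For $N=1$, and for odd $d$, apply Lemma~\ref{retr} to $\rho$.

Let $d$ and $N$ be even and $f\in\zeta_0^{(N)}$, so that $X_f$ is an odd derivation. Let $y\in\hat\Pi$ be a nonzero central element of odd weight. Applying $X_f$ to $ay=ya$ gives
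\begin{equation}\label{u}
X_f=\ad u,\qquad u=X_f(y)/2y\in\hat\Pi_{N-1}.
\end{equation}
The element $u$ does not depend on $y$, because $\hat\Pi$ has no odd supercentral elements. Taking $y=s$ shows that $su\in\Pi_{(p)}$ for every $p$. If $r_p$ is odd, taking $y=w$ shows that $u\in\Pi_{(p)}$. By Proposition~\ref{coh}, $f$ is exact if and only if $u\in\Pi$. So reducing $su$ modulo $s$ at the points with even $r_p$ gives
\begin{equation}\label{bound}
\dim H_0(\zeta^{(N)})\leq n^2\cdot\#\{p:\ r_p\text{ is even}\}\qquad(d,N\text{ even}).
\end{equation}
If all $r_p$ are odd, $\zeta^{(N)}$ is therefore acyclic for every even $N$. The factors with odd $N$ form a quasi-isomorphic subalgebra. It acts on $\Pi$ by even derivations, and Lemma~\ref{retr} applies to it.
\end{proof}

\begin{proposition}\label{massey}
If $d$ is even and some $r_p$ is even, then $\chH_d^{\geq2}(A)$ has a Massey product that is nonzero both there and in $\chH_d(A)$.
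\end{proposition}

\begin{proof}
We construct an odd class $f$ and an even class $\phi$ with $\langle f,f,\phi\rangle\neq0$. We specify elements of $\zeta_0$ by their images in $H_0(\zeta)=\Pi/[\Pi,\Pi]$.

\emph{The odd class.} At a point with even $r_p$, the weight of $w$ is even. So the parity automorphism of $\Pi_{(p)}/(s)=M_n(\K[w^{\pm1}])$ is conjugation by $g=\sum(-1)^{\lambda_i}E_{ii}$. Hence $a\mapsto\tr(ga)\bmod s$ kills supercommutators of even weight. This functional is nonzero on $\Pi_N$ for large $N$ divisible by $r_p$. Fix such an $N$ and a nonexact $f\in\zeta_0^{(N)}$.

Write $X_f=\ad u$ as in \eqref{u}, and put $c=\rho(u^2)$. Then $[X_f,X_f]=\ad(2u^2)$ preserves $\Pi$, so $u^2-c\in\Pi$ by \eqref{inner}. In particular $[f,f]$ is exact.

Since $f$ is not exact, $u\notin\Pi_{(p)}$ for some point $p$, at which $r_p$ is even. We use this point from now on. The element $v=su$ is nonzero modulo $s$, and $\ad v=sX_f$ vanishes modulo $s$. So $gv$ is central modulo $s$, that is, $v\equiv\kappa gw^j$ with $\kappa\in\K^\times$. Hence $u^2=v^2/s^2\notin\Pi_{(p)}$, and therefore
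\begin{equation}\label{pole}
c\notin Z_{(p)}.
\end{equation}

\emph{The even class.} Let $M\geq3$ be odd. The map $\phi\mapsto[\phi,f]$ sends $Z_M$ to $H_0(\zeta^{(M+N-1)})$, whose dimension is bounded by \eqref{bound}. For large $M$ there is thus a nonzero $\phi\in Z_M$ with $[\phi,f]$ exact. Put $X=X_\phi$. Then $[X,X_f]=\ad(Xu)$ is inner on $\Pi$, so $Xu\in\Pi$.

The trace kills supercommutators of odd weight, so the class of $\phi$ is nonzero. Since $\phi$ has even degree, $[\phi,\phi]=0$. Hence the central element $X(\phi)$ has trace zero, and $X(\phi)=0$.

We claim that $X$ is nonzero on $F$. Otherwise it kills $F$ and $\phi$, hence the whole centre $F[\partial^{\pm1}]$ of $\hat\Pi$, and so it is inner on $\hat\Pi$. By \eqref{inner} it is then inner on $\Pi$, which makes $\phi$ exact. This proves the claim. It follows that the kernel of $X$ on $F$ is $\K$.

\emph{The product.} Apply $\Phi$, and use the primitives $2(u^2-c)$ of $[X_f,X_f]$ and $Xu$ of $[X,X_f]$. Since $X_f(Xu)=u\,Xu+Xu\,u=X(u^2)$, the image of $\langle f,f,\phi\rangle$ is represented, up to sign, by
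\[
X\big(2(u^2-c)\big)-2X_f(Xu)=-2X(c).
\]
The derivation $X_f=\ad u$ kills $\cZ$. So in this weight and $\xi$-degree the indeterminacy is contained in $X(Z_{2N-2})$, both for $\chH_d^{\geq2}$ and for $\chH_d$.

Suppose that $X(c)=X(z)$ with $z\in Z_{2N-2}$, and put $y=c-z$. The element $y^M\phi^{2-2N}$ has weight zero and is killed by $X$, so it is a scalar. Thus $y^M\in Z$. Comparing powers of $s$ gives $y\in Z_{(p)}$, contrary to \eqref{pole}.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\begin{example}
The path algebra of the oriented cycle with two vertices is $\K[x]\rtimes\Z_2$, where the generator $g$ sends $x$ to $-x$. Here $\Pi=\K[x,\delta]\rtimes\Z_2$. For $d=2$ one can take $f=g\delta^2$ and $\phi=x^3\delta^3$. Up to nonzero scalars, $u=g\delta x^{-1}$, $c=\delta^2x^{-2}$ and $X(c)=\delta^4$. The indeterminacy $X(Z)$ is divisible by $x^2$, so the product is nonzero.
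\end{example}

\subsection{The whole complex}

\begin{proof}[Proof of Theorem~\ref{C}]
For Dynkin and tame algebras, the first statement follows from Propositions~\ref{dynformal}, \ref{tameformal} and \ref{massey}.

Let $A$ be wild, and put $H=H_0(\zeta^{\geq2})$. The kernel of $\zeta^{\geq2}\to H$ is an acyclic ideal of $\zeta$. So $\zeta$ is quasi-isomorphic to $\zeta^{(1)}\ltimes H$, where $\zeta^{(1)}=[A\to\Der A]$ acts through $HH^1(A)$. Suppose $\psi:H(\zeta^{(1)})\to\zeta^{(1)}$ is an $L_\infty$-morphism inducing the identity on cohomology. Its nonlinear components take values in degree $-1$, which acts trivially on $H$. So $\psi$ extends by the identity of $H$ and proves formality of $\zeta$.

Conversely, if $\zeta$ is formal, choose an $L_\infty$-morphism $H(\zeta)\to\zeta$ inducing the identity. Composing it with the inclusion of $H(\zeta^{(1)})$ and the projection onto $\zeta^{(1)}$ proves formality of $\zeta^{(1)}$.

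Now let $A=\K Q$. An infinite-dimensional path algebra of a connected quiver has nonscalar central elements only if the quiver is an oriented cycle. So $A$ is tame exactly when $Q$ is extended Dynkin, and the exceptional case of Theorem~\ref{A} is (a). The quivers in (b) are wild. It remains to show that for wild $Q$ the complex $\zeta^{(1)}$ is formal if and only if some vertex has no loop. Recall that the centre of $A$ is then $\K$.

If the vertex $i$ has no loop, then $A(1-e_i)A$ is the kernel of a character $\rho:A\to\K$. This ideal is idempotent, so every derivation preserves it. Hence $\rho$ kills the image of every derivation, and Lemma~\ref{retr} applies.

Suppose instead that each vertex $i$ has a loop $x_i$, and put $x=\sum x_i$. Choose a second loop $y_i$ at $i$ whenever there is one, and choose distinct scalars $\beta_i$. Define commuting locally nilpotent derivations by
\[
\partial_1x_i=e_i,\qquad \partial_2x_i=\beta_ie_i,\qquad \partial_2y_i=e_i,
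\]
with all other values on vertices and arrows equal to zero.

Let $a\in e_jAe_i$ be an arrow other than the loops $x_i$. There is an operator $U$ on $e_jAe_i$ with $[\partial_1,U]=0$ and $[\partial_2,U]=1$. For $i\neq j$ take $U=(\beta_j-\beta_i)^{-1}\ad x$, and for $i=j$ take left multiplication by $y_i$. Define a derivation $X$ by $X(e_i)=X(x_i)=0$ and
\[
X(a)=\sum_{k\geq0}\frac{(-1)^k}{(k+1)!}\,U^{k+1}\partial_2^k\,[x,a].
\]
Since $\partial_1[x,a]=0$, we get $\partial_1X(a)=0$ and $\partial_2X(a)=[x,a]$. Thus $[\partial_1,X]=0$ and $[\partial_2,X]=\ad x$, and
\[
\langle\partial_1,\partial_2,X\rangle=\pm\partial_1(x)=\pm1.
\]
There is no indeterminacy, because derivations kill the centre $\K$. So $\zeta^{(1)}$ is not formal.
\end{proof}

\end{document}
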